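\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ffi}{\varphi}
\newcommand{\mm}{\mathfrak{m}}

\title[Sharp Constants for Matrix-Weighted Function Spaces]
{Sharp Constants in the Littlewood-Paley Theory of Matrix-Weighted Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a matrix weight $W\in A_p$, Frazier and Roudenko proved the equivalence of four
quasi-norms: that of $\dot F^{\alpha q}_p(W)$, its analogue for reducing operators, and
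the two corresponding quasi-norms of the $\ffi$-transform coefficients. We find the
optimal power of the characteristic of $W$ in each of the twelve resulting inequalities,
for all $\alpha\in\R$, $0<p<\infty$, and $0<q\le\infty$. We do this for $A_p$ and for a
scale of classes whose union is $A_{p,\infty}$. For eleven of the constants we obtain the
exact order of growth, logarithms included, and for the twelfth we do so when $q\ge p$.
In particular, the constants in the $\ffi$-transform characterization of
$\dot F^{\alpha q}_p(W)$ have order $[W]_{A_p}^{1/\min(p,q)}$ in both directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\ffi$-transform of Frazier and Jawerth converts Besov and Triebel-Lizorkin
quasi-norms into quasi-norms of coefficient sequences (see \cite{FJ}, \cite{FJW}).
Muckenhoupt's condition was extended to matrix weights in \cite{TV}, \cite{NT}, and
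\cite{V}, and the associated Besov spaces were studied in \cite{R} and \cite{FR0}. For
Triebel-Lizorkin spaces the basic result is due to Frazier and Roudenko
\cite[Theorem 1.1]{FR}: if $W\in A_p$, then two quasi-norms of a distribution and two
quasi-norms of its coefficients are all equivalent. Bu, Hyt\"onen, Yang, and Yuan added a
Morrey index \cite{BHYY1} and, working with inhomogeneous spaces, replaced $A_p$ by
Volberg's larger class $A_{p,\infty}$ \cite{BHYY3}. Operator-valued weights are treated
in \cite{HLYY}.

These results leave open the optimal dependence of the constants on $W$. The introduction
of \cite{BHYY3} points out that the answer should vary with the pair of quasi-norms being
compared. Sharp bounds are known for some operators, such as the dyadic square function
(\cite{HPV}, \cite{I}) and the Hilbert transform on $L^2(W)$, for which matrix weights
behave worse than scalar ones \cite{DPTV}. The work closest to ours is that of Bai, Guo,
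and Xu \cite{BGX}. They found the optimal powers of the $A_p$ characteristic for Fourier
multipliers on $\dot F^{\alpha q}_p(W)$ under critical Herz conditions, and
$1/\min(p,q)$ is one of their exponents. Their theorem compares the quasi-norm of
$\dot F^{\alpha q}_p(W)$ with itself. Our aim is to compare the four different
quasi-norms of \cite{FR} with optimal constants.

We begin with notation. Let $\cD_j$ be the family of half-open dyadic cubes $Q\subset\R^n$
of side $\ell(Q)=2^{-j}$, let $\cD=\bigcup_j\cD_j$, and let $x_Q$ be the lower left corner
of $Q$. Averages are written $\fint$, and $M$ is the uncentered maximal operator over
cubes. We write $\|\{F_j\}\|_{p,q}$ for the $L^p(\ell^q)$ quasi-norm. For functions or
numbers indexed by $\cD$ we put
\[
\|\{F_Q\}\|_{p,q}=\Big\|\Big(\sum_{Q\in\cD}|F_Q|^q\chi_Q\Big)^{1/q}\Big\|_{L^p},
\]
with a supremum if $q=\infty$.

As in \cite{FR}, $\cA$ is the class of Schwartz functions $\ffi$ such that $\hat\ffi$ is
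supported in $\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$. Put
$\ffi_j(x)=2^{jn}\ffi(2^jx)$, $\tilde\ffi(x)=\overline{\ffi(-x)}$, and
$\ffi_Q(x)=|Q|^{-1/2}\ffi((x-x_Q)/\ell(Q))$. We call $\ffi\in\cA$ \emph{regular} if
$\hat\ffi$ is real and its support lies in the open annulus $\{1/2<|\xi|<2\}$.

A matrix weight $W$ is a locally integrable, a.e.\ positive definite $m\times m$ matrix
function. Fix $0<p<\infty$ and write $V=W^{1/p}$. Every cube $R$ has a reducing operator
of order $p$, that is, a positive definite matrix $A_R$ with
$|A_Ry|^p\approx\fint_R|Vy|^p$ for $y\in\C^m$, with constants depending only on $m$ and
$p$ (\cite[Proposition 1.2]{G}, \cite[p.~1237]{FR0}). Let $\vec f$ be a $\C^m$-valued
tempered distribution modulo polynomials, and let $\vec s_Q=\langle\vec f,\ffi_Q\rangle$.
For $\alpha\in\R$ and $0<q\le\infty$, the four quasi-norms are the following, where
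$2^{-j}=\ell(Q)$:
\begin{align*}
N_1&=\|\vec f\,\|_{\dot F^{\alpha q}_p(W)}
   =\|\{2^{j\alpha}V\ffi_j*\vec f\,\}\|_{p,q},\\
N_2&=\|\vec f\,\|_{\dot F^{\alpha q}_p(\{A_Q\})}
   =\|\{2^{j\alpha}A_Q\ffi_j*\vec f\,\}_Q\|_{p,q},\\
N_3&=\|\vec s\,\|_{\dot f^{\alpha q}_p(\{A_Q\})}
   =\|\{|Q|^{-\alpha/n-1/2}A_Q\vec s_Q\}\|_{p,q},\\
N_4&=\|\vec s\,\|_{\dot f^{\alpha q}_p(W)}
   =\|\{|Q|^{-\alpha/n-1/2}V\vec s_Q\}\|_{p,q}.
\end{align*}

To measure the weight, let $\Xi_R(y)=\fint_R\|V(x)V^{-1}(y)\|^p\,dx$ and define
\[
[W]_u=\sup_R\Big(\fint_R\Xi_R^{\,u/p}\Big)^{p/u},\qquad 0<u<\infty,
\]
the supremum being over all cubes. For $u=\infty$ we use the essential supremum of $\Xi_R$
on $R$, and for $u=0$ we use $\exp\fint_R\log\Xi_R$. Then $[W]_u$ increases with $u$. The
$A_p$ characteristic equals $[W]_\infty$ if $p\le1$, and is comparable to $[W]_{p'}$ if
$p>1$. The number $[W]_0$ is the $A_{p,\infty}$ characteristic of \cite{BHYY2}, and
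$W\in A_{p,\infty}$ if and only if $[W]_u<\infty$ for some $u>0$
\cite[Proposition 4.1]{BHYY2}.

Fix $u$. For $t\ge16$, let $C_{ik}=C_{ik}(t)$ be the least constant such that
\[
N_i\le C_{ik}\,N_k\quad\text{for all $\vec f$ and all $W$ with $[W]_u\le t$.}
\]
Throughout the paper,
\[
\sigma=\Big|\frac1p-\frac1q\Big|,\qquad L=\log t,\qquad
\Lambda=\frac{\log t}{\log\log t}.
\]
Note that $L/2\le\Lambda\log\Lambda\le L\le\Lambda^2$. Implicit constants may depend on
$n,m,p,q,\alpha,u$ and the test functions, but not on $t$, $W$, or $\vec f$. Our main
result is the following.

\begin{Thm}\label{main}
Suppose $\alpha\in\R$, $0<p<\infty$, $0<q\le\infty$, $0<u\le\infty$, and $\ffi\in\cA$ is
regular. Then for all $t\ge16$:

\smallskip\noindent
{\rm(i)} $C_{13}\approx C_{14}\approx C_{41}\approx t^{1/\min(p,q)}$, and
$C_{21}\approx C_{23}\approx C_{24}\approx C_{31}\approx t^{1/p}$.

\smallskip\noindent
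{\rm(ii)} If $q\le p$, then $C_{43}\approx t^\sigma$ and $C_{34}\approx L^\sigma$. If
$q\ge p$, then $C_{43}\approx L^\sigma$ and $C_{34}\approx t^\sigma$.

\smallskip\noindent
{\rm(iii)} $C_{12}\approx C_{42}\approx t^{(1/q-1/p)_+}\Lambda^{2n/p}$, and
$\Lambda^{2n/p}\lesssim C_{32}\lesssim\Lambda^{2n/\min(p,q)}$.

\smallskip\noindent
The upper bounds for $C_{32}$ and $C_{42}$ need only that $\hat\ffi$ be real, and the
other ten hold for every $\ffi\in\cA$. Part {\rm(ii)} also holds for $u=0$.
\end{Thm}

All the lower bounds come from scalar $A_1$ weights, so the orders of growth obtained do
not depend on $m$ or $u$. The one order left undetermined is that of $C_{32}$ for $q<p$,
where our bounds differ by the factor $\Lambda^{2n\sigma}$. Also, the lower bounds are
proved only for regular $\ffi$.

The independence of the spaces from the test function, which is the last assertion of
\cite[Theorem 1.1]{FR}, has the following quantitative form.

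\begin{Thm}\label{indep}
Let $\alpha,p,q,u$ be as above, $[W]_u\le t$, and $\ffi,\zeta\in\cA$. Let $N_i'$ be defined
as $N_i$ is, with $\zeta$ in place of $\ffi$. Then, for $k=1,2,3,4$,
\[
N_1'+N_4'\lesssim t^{1/\min(p,q)}N_k,\qquad N_2'+N_3'\lesssim t^{1/p}N_k .
\]
\end{Thm}

Several ingredients come from earlier work. The bound $C_{43}\lesssim t^\sigma$ for $q<p$
is Nazarov's duality argument \cite[Theorem 3.7(i)]{FR} combined with the sharp reverse
H\"older inequality; for sparse families this computation appears in \cite{I}. Stopping
times for reducing operators are used in \cite{V} and \cite[Lemma 2.4]{IKP}, with
thresholds that grow with the characteristic. We use a fixed threshold and count the
stopping cubes by a relative entropy. This extends to all $p$ the use of $\log\det$ in
\cite{TV}, and is related to the volume inequalities of \cite{B}. The sampling argument
follows \cite[Theorems 2.4 and 3.5]{FR}. The use of Taylor expansions and Remez-type
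inequalities for band-limited functions is in the spirit of \cite{K}.

Section \ref{secseq} proves the upper bounds in (ii). Section \ref{secfun} proves Theorem
\ref{indep}, which contains the upper bounds in (i). The upper bounds in (iii) occupy
Section \ref{secavg}, and Section \ref{secsharp} gives the examples that complete the
proof of Theorem \ref{main}.

\section{Comparison of the averaging and non-averaging sequence spaces}\label{secseq}

In this section we assume only that $[W]_0\le t$.

\begin{Thm}\label{seq}
For every sequence $\vec s=\{\vec s_Q\}_{Q\in\cD}$ in $\C^m$,
\begin{align*}
L^{-\sigma}\|\vec s\,\|_{\dot f^{\alpha q}_p(\{A_Q\})}
&\lesssim\|\vec s\,\|_{\dot f^{\alpha q}_p(W)}
\lesssim t^{\sigma}\|\vec s\,\|_{\dot f^{\alpha q}_p(\{A_Q\})}&&\text{if }q\le p,\\
t^{-\sigma}\|\vec s\,\|_{\dot f^{\alpha q}_p(\{A_Q\})}
&\lesssim\|\vec s\,\|_{\dot f^{\alpha q}_p(W)}
\lesssim L^{\sigma}\|\vec s\,\|_{\dot f^{\alpha q}_p(\{A_Q\})}&&\text{if }q\ge p.
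\end{align*}
\end{Thm}

We often use that $\|AB\|=\|BA\|$ for self-adjoint $A,B$, and that for every matrix $U$,
\begin{equation}\label{red}
\|A_RU\|^p\approx\fint_R\|VU\|^p,
\end{equation}
as one sees by considering the columns of $U$. In particular
$\Xi_R(y)\approx\|A_RV^{-1}(y)\|^p$. Put
\[
\gamma_Q(x)=\|V(x)A_Q^{-1}\|.
\]
For $y\ne0$, the scalar weight $w=|Vy|^p$ satisfies $\fint_Rw\le\Xi_R(x)w(x)$, hence
$\fint_Rw\le t\exp\fint_R\log w$. By the sharp reverse H\"older inequality
\cite[Proposition 2.2 and Theorem 2.3]{HP},
$(\fint_Rw^{1+\epsilon})^{1/(1+\epsilon)}\le2\fint_Rw$ for $\epsilon=c_n/t$. Letting $y$
run over the columns of $A_Q^{-1}$ gives
\begin{equation}\label{RH}
\fint_Q\gamma_Q^{p(1+\epsilon)}\lesssim1,\qquad\epsilon=c_n/t.
\end{equation}

A \emph{stopping rule} assigns to each $S\in\cD$ a family of disjoint proper dyadic
subcubes, called its successors. Let $\cS(R)$ consist of $R$, its successors, their
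successors, and so on. The \emph{tree} $\cT(S)$ is the set of dyadic subcubes of $S$ that
lie in no successor of $S$. The trees $\cT(S)$, $S\in\cS(R)$, partition the dyadic subcubes
of $R$.

\begin{Lemma}\label{entropy}
There is $K=K(m,p)>1$ with the following property. If the successors of $S$ are the maximal
dyadic $P\subset S$ with $\max(\|A_PA_S^{-1}\|,\|A_SA_P^{-1}\|)>K$, then
$\sum_{S\in\cS(R)}|S|\lesssim L|R|$ for all $R\in\cD$.
\end{Lemma}

\begin{proof}
For $y\in\C^m$ put $h_x(y)=|V(x)y|^p$ and $h_S(y)=\fint_Sh_x(y)\,dx$. For a function $h$
comparable to $|y|^p$, let $\Phi(h)=\log\int_{\C^m}e^{-h(y)}\,dy$. Write
$\Phi_x=\Phi(h_x)$ and $\Phi_S=\Phi(h_S)$. A change of variables gives
\begin{equation}\label{det}
\Phi_S=-2\log\det A_S+O(1),\qquad\Phi_x=-2\log\det V(x)+O(1).
\end{equation}
Let $\mu_S$ be the probability measure $e^{-h_S(y)-\Phi_S}dy$. Jensen's inequality,
applied to $\int e^{h_S-h}d\mu_S$, shows that
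\begin{equation}\label{KL}
E_S(h):=\Phi(h)-\Phi_S+\int(h-h_S)\,d\mu_S\ge0 .
\end{equation}
In the variable $z=A_Sy$, the density of $\mu_S$ lies between $ce^{-C|z|^p}$ and
$Ce^{-c|z|^p}$. So, if $\tau_1\le\dots\le\tau_m$ are the singular values of $A_PA_S^{-1}$,
then
\begin{equation}\label{mom}
\int h_S\,d\mu_S\approx1,\qquad\int h_P\,d\mu_S\approx\tau_m^p .
\end{equation}
Therefore $E_S(h_P)\ge\sum_i(c\tau_i^p-2\log\tau_i)-C$. The function
$c\tau^p-2\log\tau$ is bounded below and tends to infinity at $0$ and at $\infty$. Since
$\|A_SA_P^{-1}\|=1/\tau_1$, we can choose $K$ so that $E_S(h_P)\ge1$ for every successor
$P$ of $S$.

The function $\Phi_x$ is locally integrable, because $\log^+\|V\|$ and $\log^+\|V^{-1}\|$
are. Let $e(S)=\int_S(\Phi_x-\Phi_S)\,dx$. Since $h_P$ is the average of $h_x$ over $P$,
\[
\int_PE_S(h_x)\,dx=e(P)+|P|\,E_S(h_P)\qquad(P\subseteq S).
\]
Taking $P=S$ gives $e(S)=\int_SE_S(h_x)\,dx\ge0$. Summing over the successors $P$ of $S$
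then gives $e(S)\ge\sum_P(e(P)+|P|)$. By iteration,
$\sum_{S\in\cS(R)}|S|\le|R|+e(R)$. Finally, \eqref{det} gives
\[
\Phi_x-\Phi_R\le2m\log\|A_RV^{-1}(x)\|+C\le\frac{2m}p\log\Xi_R(x)+C',
\]
so that $e(R)\lesssim L|R|$.
\end{proof}

The next lemma uses the level set decomposition of \cite{FJ}. The case $\Delta>1$ will be
needed in Section \ref{secavg}.

\begin{Lemma}\label{tree}
Let $p\le q\le\infty$, and let $\omega_Q\ge0$ be measurable functions. Suppose a stopping
rule satisfies $\sum_{S\in\cS(R)}|S|\le\Theta|R|$ for all $R\in\cD$, and suppose that for
each $S$ there is a function $\Gamma_S$ with
\[
\omega_Q\le\Gamma_S\ \text{on }Q,\qquad\fint_Q\Gamma_S^p\le H^p
\qquad\text{for all }Q\in\cT(S).
\]
Let $\Delta=2^{kn}$ with $k\ge0$, and for each $Q$ let $\hat Q\subseteq Q$ be a dyadic cube
with $|Q|=\Delta|\hat Q|$. Then, for all numbers $a_Q\ge0$,
\[
\|\{a_Q\omega_Q\}\|_{p,q}\lesssim H(\Theta+\Delta)^\sigma\Delta^{1/q}
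\|\{a_Q\chi_{\hat Q}\}\|_{p,q}.
\]
\end{Lemma}

\begin{proof}
We may discard all but finitely many cubes and assume $a_Q>0$ on the rest. Suppose first
that $q<\infty$. Let $G=(\sum a_Q^q\chi_{\hat Q})^{1/q}$ and $\Omega_i=\{G>2^i\}$. Let
$\Omega_i^*$ be the union of the maximal dyadic cubes $R$ with $|R\cap\Omega_i|>|R|/2$,
so that $|\Omega_i^*|\le2|\Omega_i|$. Each $Q$ belongs to exactly one of the families
\[
\cF_i=\{Q:\ |\hat Q\cap\Omega_i|>|\hat Q|/2\ge|\hat Q\cap\Omega_{i+1}|\},
\]
and
\begin{equation}\label{mass}
\sum_{Q\in\cF_i}a_Q^q|Q|\le2\Delta\int_{\Omega_i^*\setminus\Omega_{i+1}}G^q
\lesssim\Delta2^{iq}|\Omega_i|.
\end{equation}
If $Q\in\cF_i$, then $\hat Q$ lies in one of the maximal cubes $R$. So either
$Q\subseteq R$, or $Q$ is one of the first $k$ ancestors of $R$. We use the trees of
$\cS(R)$ for cubes of the first kind, and regard each ancestor as a tree with one element.
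This divides $\cF_i$ among trees whose top cubes have total measure at most
$(\Theta+2\Delta)|\Omega_i^*|$. For the part $\cT$ of $\cF_i$ in one tree, with top $S$,
H\"older's inequality for the measure $\Gamma_S^p\,dx$ gives
\[
\int\Big(\sum_{Q\in\cT}a_Q^q\omega_Q^q\chi_Q\Big)^{p/q}
\le H^p|S|^{1-p/q}\Big(\sum_{Q\in\cT}a_Q^q|Q|\Big)^{p/q}.
\]
By H\"older's inequality and \eqref{mass}, the sum of the right sides over the trees is at
most $CH^p(\Theta+\Delta)^{p\sigma}\Delta^{p/q}2^{ip}|\Omega_i|$. Now sum over $i$, using
$p/q\le1$ and $\sum_i2^{ip}|\Omega_i|\approx\|G\|_{L^p}^p$.

If $q=\infty$, let $G=\sup_Qa_Q\chi_{\hat Q}$. Then $a_Q\le2^{i+1}$ for $Q\in\cF_i$, so
each tree contributes at most $2^{(i+1)p}H^p|S|$, and we conclude in the same way.
\end{proof}

\begin{Cor}\label{mult}
For all numbers $a_Q\ge0$,
\[
\|\{a_Q\gamma_Q\}\|_{p,q}\lesssim
\begin{cases}t^\sigma\|\{a_Q\}\|_{p,q},&q\le p,\\
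L^\sigma\|\{a_Q\}\|_{p,q},&q\ge p.\end{cases}
\]
\end{Cor}

\begin{proof}
Use the stopping rule of Lemma \ref{entropy}. For $Q\in\cT(S)$ we have
$\gamma_Q\le K\gamma_S$ and $\fint_Q\gamma_S^p\approx\|A_QA_S^{-1}\|^p\le K^p$. Thus the
hypotheses of Lemma \ref{tree} hold for $\omega_Q=\gamma_Q$ with $H\approx1$ and
$\Theta\approx L$. Taking $\Delta=1$ settles the case $q\ge p$.

Let $\kappa=p/q>1$, and let $v$ be conjugate to $\kappa(1+\epsilon)$. If $g\ge0$ and
$\|g\|_{L^{\kappa'}}=1$, then by \eqref{RH},
\[
\int g\sum_Qa_Q^q\gamma_Q^q\chi_Q\lesssim\sum_Qa_Q^q|Q|\Big(\fint_Qg^v\Big)^{1/v}
\le\|\{a_Q\}\|_{p,q}^q\,\|M(g^v)\|_{L^{\kappa'/v}}^{1/v}.
\]
Here $\kappa'/v-1\approx\epsilon$ and $1/v\le1/\kappa'+\epsilon$. So the last factor is at
most $C\epsilon^{-1/\kappa'}\approx t^{q\sigma}$.
\end{proof}

For example, $q=\infty$ gives the following bound for the maximal function in
\cite[Lemma 3.2]{FR}, which goes back to Christ and Goldberg:
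\[
\fint_R\ \sup_{Q\in\cD:\ x\in Q\subseteq R}\|W^{1/p}(x)A_Q^{-1}\|^p\,dx\lesssim\log t .
\]

\begin{proof}[Proof of Theorem \ref{seq}]
We may assume $\vec s$ is finitely supported, and we consider only cubes in its support.
Put $a_Q=|Q|^{-\alpha/n-1/2}|A_Q\vec s_Q|$ and $\omega_Q=|V\vec s_Q|/|A_Q\vec s_Q|$. The
two quasi-norms are $\|\{a_Q\}\|_{p,q}$ and $\|\{a_Q\omega_Q\}\|_{p,q}$. Since
$\omega_Q\le\gamma_Q$, Corollary \ref{mult} gives the right-hand inequalities.

We deduce the left-hand ones by duality. Fix $0<\theta<\min(1,q/p)$, and define
$\tilde q\in(0,\infty)$ by $\theta/q+(1-\theta)/\tilde q=1/p$. The exponent pairs
$(\frac1\theta,\frac q{p\theta})$ and $(\frac1{1-\theta},\frac{\tilde q}{p(1-\theta)})$
are conjugate. So there are functions $\phi_j\ge0$, of norm one in the mixed norm given by
the second pair, such that
\[
\|\{a_Q\}\|_{p,q}^{p\theta}=\sum_j\sum_{Q\in\cD_j}a_Q^{p\theta}\int_Q\phi_j .
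\]
Define $b_Q^{p(1-\theta)}=\fint_Q\phi_j$ for $Q\in\cD_j$. Averaging the $j$th function over
the cubes of $\cD_j$ is bounded on $L^a(\ell^b)$ for $1<a<\infty$, $1\le b\le\infty$ (see
\cite[Theorem 3.7(ii)]{FR}). Hence $\|\{b_Q\}\|_{p,\tilde q}\lesssim1$. Since
$\fint_Q\omega_Q^p\approx1$, H\"older's inequality gives
\begin{align*}
\|\{a_Q\}\|_{p,q}^{p\theta}
&\approx\int\sum_Q(a_Q\omega_Q)^{p\theta}(b_Q\omega_Q)^{p(1-\theta)}\chi_Q\\
&\le\|\{a_Q\omega_Q\}\|_{p,q}^{p\theta}\,\|\{b_Q\gamma_Q\}\|_{p,\tilde q}^{p(1-\theta)}.
\end{align*}
The exponents $q$ and $\tilde q$ lie on opposite sides of $p$, and
$(1-\theta)|1/\tilde q-1/p|=\theta\sigma$. By Corollary \ref{mult}, the last factor is at
most $CL^{p\theta\sigma}$ if $q\le p$, and at most $Ct^{p\theta\sigma}$ if $q\ge p$.
\end{proof}

\section{Comparison of the function and sequence spaces}\label{secfun}

In this section and the next we assume $[W]_u\le t$ with $u>0$. By monotonicity we may take
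$u<\infty$. Let $\zeta\in\cA$ and $h_j=2^{j\alpha}\zeta_j*\vec f$. For $Q\in\cD_j$ and a
constant matrix $U$, define
\begin{equation}\label{star}
h_Q^*(U)=\sup_\beta\,\sup_{x\in Q}\,(3\cdot2^j)^{-|\beta|}|U\partial^\beta h_j(x)|,
\end{equation}
where $\beta$ runs over all multi-indices.

\begin{Thm}\label{cross}
For $\ffi,\zeta\in\cA$ and $k=1,2,3,4$,
\[
\|\{h_Q^*(A_Q)\}\|_{p,q}\lesssim t^{1/p}N_k,\qquad
\|\{h_Q^*(V(\cdot))\}\|_{p,q}\lesssim t^{1/\min(p,q)}N_k .
\]
\end{Thm}

Since $|Q|^{-1/2}\langle\vec f,\zeta_Q\rangle=\tilde\zeta_j*\vec f(x_Q)$, Theorem
\ref{indep} follows by applying this to $\zeta$ and to $\tilde\zeta$.

To avoid losing the factor $t^{1/p}$ twice, we pass through reducing operators for
$V^{-1}$. For each cube $R$, let $B_R$ be a positive definite matrix with
$|B_Ry|^u\approx\fint_R|V^{-1}y|^u$. By \eqref{red} and its analogue for $B_R$,
\begin{equation}\label{B1}
\fint_R\|B_R^{-1}V^{-1}\|^u\approx1,\qquad\|A_RB_R\|\lesssim t^{1/p}.
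\end{equation}
By Chebyshev's inequality, $|B_R^{-1}y|\lesssim|V(x)y|$ for $x$ in half of $R$, so
$\|B_R^{-1}A_R^{-1}\|\lesssim1$. If $P\subseteq R$ and $\theta=|R|/|P|$, the definitions give
$\|A_PA_R^{-1}\|\lesssim\theta^{1/p}$ and $\|B_R^{-1}B_P\|\lesssim\theta^{1/u}$. Hence
\begin{equation}\label{B2}
\|A_PB_R\|\lesssim(\theta t)^{1/p},\qquad\|B_R^{-1}A_P^{-1}\|\lesssim\theta^{1/u}.
\end{equation}

Fix $0<r<\min(1,p,q)$, and let $1/v=1/r+1/u$. Put
\[
g_j=2^{j\alpha}\ffi_j*\vec f,\qquad
\bar g_j=\sum_{Q\in\cD_j}2^{j\alpha}\tilde\ffi_j*\vec f(x_Q)\,\chi_Q .
\]
For $G=\{G_j\}$ let $\|G\|_W=\|\{VG_j\}\|_{p,q}$ and
$\|G\|_A=\|\{\sum_{Q\in\cD_j}A_QG_j\chi_Q\}_j\|_{p,q}$. Thus $N_1,\dots,N_4$ are
$\|g\|_W$, $\|g\|_A$, $\|\bar g\|_A$, $\|\bar g\|_W$.

For an odd integer $\lambda\ge1$, let $Q_\lambda$ be the concentric $\lambda$-fold dilate
of the parent of $Q$. If $Q\in\cD_j$, then $Q_\lambda$ is a union of cubes of $\cD_i$ for
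each $i\ge j-1$. Also, $P\subseteq S$ implies $P_\lambda\subseteq S_\lambda$.

\begin{Lemma}\label{sample}
Let $G=g$ or $G=\bar g$. For each $D>0$, uniformly in $U$ and $Q\in\cD_j$,
\[
h_Q^*(U)^v\lesssim\sum_{\lambda\ \mathrm{odd}}\lambda^{-D}\sum_{|i-j|\le1}
\fint_{Q_\lambda}|UG_i|^v .
\]
\end{Lemma}

\begin{proof}
Let $\phi=\ffi$ if $G=g$, and $\phi=\tilde\ffi$ if $G=\bar g$. Choose $\psi\in\cA$ with
$\sum_i\hat\psi_i\hat\phi_i=1$ away from the origin. Then
$\zeta_j*\vec f=\sum_{|i-j|\le1}(\zeta_j*\psi_i)*(\phi_i*\vec f\,)$. Both factors in the
$i$th term have spectrum in $\{|\xi|<2^i\pi\}$. By the sampling formula
\cite[Lemma 6.10]{FJW}, that term equals
\[
2^{-in}\sum_{P\in\cD_i}\phi_i*\vec f(x_P+z)\ \zeta_j*\psi_i(x-x_P-z)
\]
for every $z\in[0,2^{-i})^n$. We have $\zeta_j*\psi_i=2^{jn}\kappa(2^j\,\cdot)$, where
$\kappa$ is one of three Schwartz functions with spectrum in $\{|\xi|\le2\}$. Integration
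by parts gives
$|\partial^\beta\kappa(x)|\lesssim(1+|\beta|)^{D'}2^{|\beta|}(1+|x|)^{-D'}$ for every
integer $D'\ge0$, and $(1+|\beta|)^{D'}2^{|\beta|}\lesssim3^{|\beta|}$. We differentiate
the series and use $v\le1$. Taking $z=0$ if $G=\bar g$, and averaging over $z$ if $G=g$,
we obtain
\[
h_Q^*(U)^v\lesssim\sum_{|i-j|\le1}\sum_{P\in\cD_i}(1+2^j|x_P-x_Q|)^{-D'v}\fint_P|UG_i|^v .
\]
Now group the cubes $P$ by the least $\lambda$ with $P\subseteq Q_\lambda$, and take
$D'v\ge D+n$.
\end{proof}

\begin{Lemma}\label{low}
For $Q\in\cD_j$ let
$b_{\lambda,Q}=\sum_{|i-j|\le1}(\fint_{Q_\lambda}|B_{Q_\lambda}^{-1}G_i|^v)^{1/v}$. Then
\[
\|\{b_{\lambda,Q}\}_Q\|_{p,q}\lesssim\lambda^{n/u}\min(\|G\|_W,\|G\|_A).
\]
\end{Lemma}

\begin{proof}
By H\"older's inequality and \eqref{B1}, the $i$th term is at most
$C(\fint_{Q_\lambda}|VG_i|^r)^{1/r}\le C(M|VG_i|^r)^{1/r}$ at every point of $Q$. By
\eqref{B2}, we also have $|B_{Q_\lambda}^{-1}G_i|\lesssim\lambda^{n/u}|A_PG_i|$ on each
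$P\in\cD_i$ contained in $Q_\lambda$. Since $v\le r$, this gives the same bound with
$\lambda^{n/u}\sum_{P\in\cD_i}|A_PG_i|\chi_P$ in place of $|VG_i|$. Apply the
Fefferman-Stein inequality \cite{FS} in $L^{p/r}(\ell^{q/r})$.
\end{proof}

\begin{Lemma}\label{high}
For all numbers $a_Q\ge0$,
\[
\big\|\{a_Q\|VB_{Q_\lambda}\|\}\big\|_{p,q}
\lesssim\lambda^{n/p+n/u}\,t^{1/\min(p,q)}\|\{a_Q\}\|_{p,q}.
\]
\end{Lemma}

\begin{proof}
By \eqref{B2}, $\|VB_{Q_\lambda}\|\lesssim(\lambda^nt)^{1/p}\gamma_Q$. For $q\le p$ the
result now follows from Corollary \ref{mult}.

For $q>p$ that argument would cost a logarithm, so we use another stopping rule. Let the
successors of $S$ be the maximal dyadic $P\subset S$ such that
\[
\|B_{P_\lambda}B_{S_\lambda}^{-1}\|^u>K\lambda^n\qquad\text{or}\qquad\|A_PA_S^{-1}\|>K,
\]
where $K$ is a large constant. On a cube of the first kind,
$M(\chi_{S_\lambda}\|V^{-1}B_{S_\lambda}^{-1}\|^u)\gtrsim K\lambda^n$. By \eqref{B1} and
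the weak type of $M$, these cubes have total measure at most $C|S|/K$. On a cube of the
second kind $\fint_P\gamma_S^p\gtrsim K^p$, so these have total measure at most
$C|S|/K^p$. For large $K$ the successors therefore cover at most half of $S$, and we may
take $\Theta=2$.

Let $\Gamma_S=(K\lambda^n)^{1/u}\|VB_{S_\lambda}\|$. For $Q\in\cT(S)$ we have
$\|VB_{Q_\lambda}\|\le\Gamma_S$, and by \eqref{red} and \eqref{B2},
\[
\Big(\fint_Q\Gamma_S^p\Big)^{1/p}\lesssim\lambda^{n/u}\|A_QA_S^{-1}\|\,\|A_SB_{S_\lambda}\|
\lesssim\lambda^{n/u+n/p}t^{1/p}.
\]
Apply Lemma \ref{tree} with $\Delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
Lemma \ref{sample} gives
\[
h_Q^*(U)^v\lesssim\sum_\lambda\lambda^{-D}\big(\|UB_{Q_\lambda}\|\,b_{\lambda,Q}\big)^v.
\]
Take $U=A_Q$ or $U=V(x)$, and use the triangle inequality in $L^{p/v}(\ell^{q/v})$. The
factor $\|UB_{Q_\lambda}\|$ is controlled by \eqref{B2} in the first case and by Lemma
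\ref{high} in the second. Lemma \ref{low} controls $b_{\lambda,Q}$. The sum over
$\lambda$ converges if $D$ is large.
\end{proof}

\section{Estimates by the averaging function norm}\label{secavg}

For $Q\in\cD_j$ let $\mm_Q=\sup_Q|A_Qg_j|$. Clearly $N_1\le\|\{\mm_Q\gamma_Q\}\|_{p,q}$.
If $\hat\ffi$ is real, then $\tilde\ffi=\ffi$, so that also
$N_4\le\|\{\mm_Q\gamma_Q\}\|_{p,q}$ and $N_3\le\|\{\mm_Q\}\|_{p,q}$. The upper bounds in
Theorem \ref{main}(iii) are therefore contained in the next result.

\begin{Thm}\label{avg}
For every $\ffi\in\cA$,
\begin{align}
\|\{\mm_Q\}\|_{p,q}&\lesssim\Lambda^{2n/\min(p,q)}N_2,\label{avg1}\\
\|\{\mm_Q\gamma_Q\}\|_{p,q}&\lesssim t^{(1/q-1/p)_+}\Lambda^{2n/p}N_2.\label{avg2}
\end{align}
\end{Thm}

Assume $N_2<\infty$. Define $g_Q^*$ by \eqref{star} with $g_j$ in place of $h_j$, and let
\[
F_j=\sum_{P\in\cD_j}\big(|A_Pg_j|+t^{-1/p}g_P^*(A_P)\big)\chi_P .
\]
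By Theorem \ref{cross}, $\|\{F_j\}\|_{p,q}\lesssim N_2$. Let $\lambda$ be odd, let
$Q\in\cD_j$, and let $\pi$ be the Taylor polynomial of degree $d-1$ of $A_Qg_j$ at the
center of $Q$. On the concentric cube $\lambda Q$ we have
\begin{equation}\label{taylor}
\sup_{\lambda Q}|A_Qg_j-\pi|\le\frac{(3n\lambda)^d}{d!}
\max_{P\in\cD_j,\ P\subseteq\lambda Q}g_P^*(A_Q).
\end{equation}

We need four classical inequalities for a $\C^m$-valued polynomial $\pi$ of degree at most
$d$, $d\ge1$, and a cube $Q$ centered at the origin:
\begin{align}
\sup_Q|\partial_i\pi|&\le2d^2\ell(Q)^{-1}\sup_Q|\pi|,\label{markov}\\
|\pi(z)|&\le e^{Cd|z|/\ell(Q)}\sup_Q|\pi|\qquad(z\in\C^n),\label{bern}\\
\sup_Q|\pi|^p&\lesssim d^n\fint_{3Q}|\pi|^p,\label{nik}\\
\sup_Q|\pi|&\le e^{Cd\delta^{1/(2n)}}\sup_{Q\setminus E}|\pi|
\qquad(|E|\le\delta|Q|,\ \delta\le1/2).\label{remez}
\end{align}
The first two are the inequalities of Markov and Bernstein, applied in each variable (see
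\cite{BE}). For \eqref{nik}, rescale $3Q$ to $[-1,1]^n$ and apply, in each variable,
Nikolskii's inequality $\|T\|_\infty^p\lesssim(\deg T)\|T\|_p^p$ to the trigonometric
polynomial $T(\theta)=\pi(\cos\theta)\sin^l\theta$, where $lp\ge1$. The last is the Remez
inequality of Brudnyi and Ganzburg \cite{BG}. The vector-valued forms follow by applying
linear functionals.

When $q<p$ we must distinguish the cubes near which the weight drops. Let $K$ be a large
constant, to be fixed in Lemma \ref{overlap}. For odd $\lambda\ge3$ and $0<\delta<1$, let
$\cB(\lambda,\delta)$ be the family of $Q\in\cD$ for which the dyadic cubes
\[
P\subset\lambda Q,\qquad\ell(P)=\ell(Q),\qquad\|A_{\lambda Q}A_P^{-1}\|>K
\]
have total measure at least $\delta|\lambda Q|$. Every other dyadic $P\subset\lambda Q$ of
side $\ell(Q)$ satisfies
\begin{equation}\label{good}
\|A_QA_P^{-1}\|\lesssim\lambda^{n/p}.
\end{equation}

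\begin{Lemma}\label{local}
{\rm(i)} There is $\Delta=2^{kn}\approx\Lambda^{2n}$ such that each $Q\in\cD_j$ contains a
dyadic cube $\hat Q$, with $|Q|=\Delta|\hat Q|$, on which $\mm_Q\le3F_j$.

{\rm(ii)} If $Q\in\cD_j\setminus\cB(3,3^{-n})$, then
$\mm_Q^p\lesssim\Lambda^n\fint_{3Q}F_j^p$.
\end{Lemma}

\begin{proof}
Since $\Lambda\log\Lambda\approx L$, there is an integer $d\approx\Lambda$ with
$(9n)^d/d!\le t^{-1/p}$. Let $\pi$ be the Taylor polynomial in \eqref{taylor}. It differs
from $A_Qg_j$ on $Q$ by at most $e=t^{-1/p}g_Q^*(A_Q)$. Let $k$ be least with
$2^k\ge4nd^2$. Choose $\hat Q$ so that its closure contains a point where $|\pi|$ attains
its maximum over the closure of $Q$. By \eqref{markov}, $|\pi|\ge\frac12\sup_Q|\pi|$ on
$\hat Q$. Hence $|A_Qg_j|\ge\frac12(\mm_Q-e)-e$ there, which proves (i).

In (ii), \eqref{good} holds for all $3^n$ cubes $P\subset3Q$. So $|A_Qg_j|\lesssim F_j$ on
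$3Q$, and the right side of \eqref{taylor} with $\lambda=3$ is at most
$C(\fint_{3Q}F_j^p)^{1/p}$. Apply \eqref{nik} to $\pi$.
\end{proof}

\begin{Lemma}\label{overlap}
Let $q<p$. If $K=K(n,m,p)$ is large enough, $3\le\lambda\le t$, and the numbers $a_Q\ge0$
vanish outside $\cB(\lambda,\delta)$, then
\[
\|\{a_Q\gamma_Q\}\|_{p,q}\lesssim(t\delta^{-1}\log\lambda)^\sigma\|\{a_Q\}\|_{p,p}.
\]
\end{Lemma}

\begin{proof}
We may assume that the support $\cB$ of $\{a_Q\}$ is finite. Let
$Z_Q=\sum_{Q'\in\cB,\,Q'\subseteq Q}\chi_{Q'}$. We claim that
\begin{equation}\label{exp}
\fint_Q\exp(c\delta Z_Q/\log\lambda)\le t^C .
\end{equation}
Granting this, H\"older's inequality and \eqref{RH} give
$\fint_Q\gamma_Q^pe^{\kappa Z_Q}\lesssim t^{C\epsilon}\lesssim1$ for some
$\kappa\approx\delta/(t\log\lambda)$. For fixed $x$, the numbers $Z_Q(x)$ with
$x\in Q\in\cB$ are distinct positive integers. By H\"older's inequality for sums,
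\[
\Big(\sum_Qa_Q^q\gamma_Q^q\chi_Q\Big)^{p/q}
\le\Big(\sum_{l\ge1}e^{-\kappa lq/(p-q)}\Big)^{p\sigma}
\sum_Qa_Q^p\gamma_Q^pe^{\kappa Z_Q}\chi_Q .
\]
The first factor on the right is at most $C\kappa^{-p\sigma}$, and integration proves the
lemma.

We turn to \eqref{exp}. There are $3^n$ shifted dyadic grids such that every cube lies in a
cube from one of them whose side is at most six times as large. Fix $k$ with
$12\lambda\le2^k<24\lambda$. For $Q'\in\cB$ choose such a grid cube $R\supseteq\lambda Q'$.
Every $P\subset\lambda Q'$ of side $\ell(Q')$ contains a $k$th generation descendant $P'$
of $R$, of comparable size, and
$\|A_{\lambda Q'}A_P^{-1}\|\lesssim\|A_RA_{P'}^{-1}\|$. So $R$ is \emph{bad}, in the sense
that its $k$th generation descendants with $\|A_RA_{P'}^{-1}\|>cK$ cover a fraction at
least $c\delta$ of it.

A given $R$ arises from at most three cubes $Q'$ containing a given point. Sort the bad
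cubes of side at most $6\lambda\ell(Q)$ into $3^nk$ classes, according to the grid and the
generation modulo $k$. In each class, the grid cubes of the largest permitted size that
meet $Q$ have total measure at most $C\lambda^n|Q|$. By convexity of the exponential, and
since $\lambda\le t$, it suffices to prove
\begin{equation}\label{exp2}
\fint_{R_0}e^{c\delta Z_l}\le t^C\qquad(l\ge0).
\end{equation}
Here $R_0$ is any grid cube, $P_i(x)$ is its descendant of generation $ik$ containing $x$,
and $Z_l(x)$ is the number of bad cubes among $P_0(x),\dots,P_{l-1}(x)$.

We use the notation of Lemma \ref{entropy} and put $Y_R=\exp(-p\Phi_R/2m)$. For a $k$th
generation descendant $P$ of $R$, let $\rho_P=\int h_P\,d\mu_R\big/\int h_R\,d\mu_R$. The
average of $\rho_P$ over $P$ is $1$. By homogeneity,
$\Phi(h_P/\rho_P)=\Phi_P+\frac{2m}p\log\rho_P$. So \eqref{KL}, applied to $h_P/\rho_P$, says
that $Y_P/Y_R\le\rho_P$. In particular,
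\[
(Y_P/Y_R)^{1/2}\le\tfrac12(1+\rho_P).
\]
If $\|A_RA_P^{-1}\|>cK$, then by \eqref{det} and \eqref{mom},
\[
Y_P/Y_R\approx(\tau_1\cdots\tau_m)^{p/m}\lesssim K^{-p/m}(1+\rho_P).
\]
For such $P$ we get $(Y_P/Y_R)^{1/2}\le\frac14(1+\rho_P)$, once $K$ is large. Hence the
average of $(Y_P/Y_R)^{1/2}$ over $P$ is at most $1$, and it is at most $1-c\delta$ if $R$
is bad. Induction on $l$ gives
\[
\fint_{R_0}e^{c\delta Z_l}\,(Y_{P_l(x)}/Y_{R_0})^{1/2}\,dx\le1 .
\]
On the other hand, for $P\subseteq R_0$,
\[
(Y_{R_0}/Y_P)^{u/p}\lesssim\|A_{R_0}A_P^{-1}\|^u\lesssim\|A_{R_0}B_P\|^u
\approx\fint_P\|A_{R_0}V^{-1}\|^u ,
\]
so that $\fint_{R_0}(Y_{R_0}/Y_{P_l(x)})^{u/p}dx\lesssim t^{u/p}$. These two estimates and
H\"older's inequality give \eqref{exp2}, with a smaller $c$.
\end{proof}

Let $I$ be a positive integer, on which constants may now depend. Let $\delta=L^{-2n/I}$,
and for $0\le i\le I$ let $\lambda_i$ be the least odd integer with
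$\lambda_i\ge3L^{1-i/I}$. For $Q\in\cD_j$ put $\nu_Q=\inf_Q(M(F_j^r))^{1/r}$. The
Fefferman-Stein inequality gives $\|\{\nu_Q\}\|_{p,q}\lesssim N_2$.

\begin{Lemma}\label{flat}
If $t$ is large and $Q\notin\bigcup_{i<I}\cB(\lambda_i,\delta)$, then
$\mm_Q\lesssim L^{(n/p+2n/r)/I}\nu_Q$.
\end{Lemma}

\begin{proof}
Translate and dilate so that $Q\in\cD_j$ becomes the unit cube centered at the origin. We
show by induction that for each $i<I$ there is a polynomial $\pi_i$ with
\begin{equation}\label{ind}
\deg\pi_i\lesssim\lambda_i,\qquad\sup_{\lambda_iQ}|A_Qg_j-\pi_i|\lesssim\nu_Q .
\end{equation}
For the cubes $P\subset\lambda_0Q$ in \eqref{taylor}, \eqref{B2} gives
$\|A_QA_P^{-1}\|\lesssim L^Ct^{1/p}$. By the definition of $\nu_Q$, also
$g_P^*(A_P)\lesssim L^{n/r}t^{1/p}\nu_Q$. If $d$ is a large enough multiple of $L$, then
$(3n\lambda_0)^d/d!\le t^{-3/p}$. So \eqref{taylor} proves \eqref{ind} for $i=0$.

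Suppose \eqref{ind} holds for some $i<I$. By \eqref{good} and Chebyshev's inequality,
$|A_Qg_j|\lesssim\lambda_i^{n/p}\delta^{-1/r}\nu_Q$ on $\lambda_iQ$, outside a set of
measure at most $2\delta|\lambda_iQ|$. Since
$\lambda_i\delta^{1/(2n)}\approx\lambda_{i+1}$, \eqref{remez} gives
\begin{equation}\label{step}
\sup_{\lambda_iQ}|\pi_i|\lesssim e^{C\lambda_{i+1}}\lambda_i^{n/p}\delta^{-1/r}\nu_Q .
\end{equation}
If $i<I-1$, then $\lambda_{i+1}\ge L^{1/I}$, so the right side is at most
$e^{C'\lambda_{i+1}}\nu_Q$. By \eqref{bern}, the same bound, with a larger $C'$, holds for
$|\pi_i|$ on the polydisc of radius $\lambda_{i+1}$. By Cauchy's estimate, the homogeneous
part of $\pi_i$ of degree $l$ is at most $2^{-l}e^{C'\lambda_{i+1}}\nu_Q$ on
$\lambda_{i+1}Q$. Discarding the parts of degree greater than $2C'\lambda_{i+1}$ produces
$\pi_{i+1}$.

For $i=I-1$ we have $\lambda_{i+1}=3$, and \eqref{ind} and \eqref{step} give the lemma.
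\end{proof}

\begin{proof}[Proof of Theorem \ref{avg}]
By Lemma \ref{local}(i), $\|\{\mm_Q\chi_{\hat Q}\}\|_{p,q}\lesssim N_2$. Suppose $q\ge p$.
Apply Lemma \ref{tree} with $\omega_Q=1$, no successors, and $\Theta=1$. Apply it again
with $\omega_Q=\gamma_Q$ and $\Theta\approx L\lesssim\Delta$, as in Corollary \ref{mult}.
Both times the constant is $C\Delta^{\sigma+1/q}=C\Delta^{1/p}$, which proves the theorem
in this case.

Suppose $q<p$. For $\phi\ge0$ we have $\int_Q\phi\le\Delta\int_{\hat Q}M\phi$. Duality in
$L^{p/q}$ therefore gives
$\|\{\mm_Q\}\|_{p,q}\lesssim\Delta^{1/q}\|\{\mm_Q\chi_{\hat Q}\}\|_{p,q}$, which proves
\eqref{avg1}. With Corollary \ref{mult}, this also proves \eqref{avg2} for bounded $t$.

For large $t$ we divide the cubes into three families, and use that
$\|\{F_j\}\|_{p,p}\le\|\{F_j\}\|_{p,q}\lesssim N_2$. By Lemmas \ref{overlap} and
\ref{local}(i), the cubes of $\cB(3,3^{-n})$ contribute at most
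$Ct^\sigma\Lambda^{2n/p}N_2$ to the left side of \eqref{avg2}. By Lemmas \ref{overlap} and
\ref{local}(ii), the other cubes of $\bigcup_{i<I}\cB(\lambda_i,\delta)$ contribute at most
\[
C\big(tL^{2n/I}\log L\big)^\sigma\Lambda^{n/p}N_2 .
\]
By Corollary \ref{mult} and Lemma \ref{flat}, the remaining cubes contribute at most
$Ct^\sigma L^{(n/p+2n/r)/I}N_2$. If $I$ is large, depending only on $n,p,q,r$, the last two
bounds are dominated by the first.
\end{proof}

\section{Sharpness of the estimates}\label{secsharp}

We now prove the lower bounds in Theorem \ref{main}. Let $\ffi$ be regular. We take $W$ to
be a scalar weight $w$ times the identity matrix, and $\vec f$ with one nonzero component.
Then $[W]_u\le[w]_{A_1}$ for all $u\ge0$. It suffices to treat large $t$, since $w=1$
covers bounded $t$. It also suffices to have $[w]_{A_1}\lesssim t$, since the asserted
orders do not change when $t$ is multiplied by a constant.

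By regularity there is $\epsilon_0>0$ such that, on the ball $B(e_1,\epsilon_0)$, we have
$\hat\ffi\ne0$ and $\hat\ffi_j=0$ for all $j\ne0$. Given finitely many Schwartz functions
$H_j$ with spectrum in $B(0,2^j\epsilon_0)$, define
\[
\hat f(\xi)=\sum_j2^{-j\alpha}\hat H_j(\xi-2^je_1)/\hat\ffi_j(\xi).
\]
Then $|g_j|=|H_j|$ for all $j$, where the unspecified $H_j$ are zero. On $Q\in\cD_j$ let
$\bar H_j=H_j(x_Q)$ and $w_j=\fint_Qw$. We have
\begin{align*}
N_1&=\|\{w^{1/p}H_j\}\|_{p,q},&N_2&\approx\|\{w_j^{1/p}H_j\}\|_{p,q},\\
N_3&\approx\|\{w_j^{1/p}\bar H_j\}\|_{p,q},&N_4&=\|\{w^{1/p}\bar H_j\}\|_{p,q}.
\end{align*}
Fix an integer $D>(n+1)/p$ and a Schwartz function $\Psi$, with spectrum in
$B(0,\epsilon_0/2)$, that has no zero in $[0,1]^n$.

The first two examples use a power weight. For an even integer $k$ with $2\le k\le t$, let
\[
x_0=(2^k-1)^{-1}(1,\dots,1),\qquad w(x)=|x-x_0|^{-n+1/t}.
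\]
Then $[w]_{A_1}\lesssim t$, and the ball $B=B(x_0,2^{-2t})$ has $w(B)\approx t$. Let $J$ be
either $\{0\}$ or the set of all integers $j\in[0,t]$ whose residue modulo $k$ is less than
$k/2$. Let $\nu$ be the number of elements of $J$, so that $\nu=1$ or $\nu\approx t$.

Let $Q^j$ be the cube of $\cD_j$ containing $x_0$. If $j\in J$ has residue $l$, then each
coordinate of $2^j(x_0-x_{Q^j})$ equals $2^l/(2^k-1)\in(2^{-k},2^{-k/2}]$. Hence
$B\subseteq B(x_0,2^{-j-k})\subseteq Q^j$, and
\begin{equation}\label{wj}
w_j\approx t2^{jn}\ \text{on }Q^j,\qquad w_j\lesssim k2^{jn}\ \text{off }Q^j .
\end{equation}
We will take $H_j(x)=H(2^j(x-x_{Q^j}))$ for $j\in J$, with a suitable $H$.

Two elementary estimates are needed. First, the sets $Q^j\setminus Q^{j+1}$ are disjoint,
so any family $\{G_j\}_{j\in J}$ satisfies
\begin{equation}\label{lower}
\|\{G_j\}\|_{p,q}^p\ge\sum_{j\in J}\int_{Q^j\setminus Q^{j+1}}|G_j|^p .
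\end{equation}
Second, let $\mu\ge1$ and $c>0$. Suppose $|G_j(x)|\le|x-x_0|^{-n/p}\min(\rho,1/\rho)^c$,
where $\rho=\mu2^j|x-x_0|$. Then
\begin{equation}\label{upper}
\|\{G_j\}_{j\in J}\|_{p,q}\lesssim\nu^{1/p},
\end{equation}
because the shell $\mu|x-x_0|\approx2^{-i}$ contributes at most
$C2^{-cp\operatorname{dist}(i,J)}$ to the $p$th power. This applies in particular to
\[
\beta_j^\mu(x)=(\mu2^j)^{n/p}(1+\mu2^j|x-x_0|)^{-D}.
\]

\begin{Lemma}\label{ex1}
The lower bounds in Theorem \ref{main}{\rm(i)} hold. Also, $C_{43}\gtrsim t^\sigma$ if
$q\le p$, and $C_{34}\gtrsim t^\sigma$ if $q\ge p$.
\end{Lemma}

\begin{proof}
Take $k=2$. Then $H_j(x)=H(x_0+2^j(x-x_0))$ for $j\in J$. Let $H$ be $\Psi$ times an affine
function, chosen in one of the two ways below. In both cases $N_2\approx(\nu t)^{1/p}$, by
\eqref{wj}, \eqref{lower}, and \eqref{upper}, since $H$ is real analytic and nonzero.

First let $H(0)=1$ and $H(x_0)=0$. Because $H_j$ vanishes at $x_0$, \eqref{upper} applies
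to $w^{1/p}H_j$, and so $N_1\lesssim\nu^{1/p}$. Because $\bar H_j=1$ on $Q^j$, we have
$N_3\approx(\nu t)^{1/p}$. Moreover $N_4\approx\nu^{1/q}t^{1/p}$: the lower bound comes
from integrating over $B$, and the upper bound from $|\bar H_j|\lesssim(1+|x-x_0|)^{-D}$.
Therefore
\[
C_{21},\,C_{31}\gtrsim t^{1/p},\quad C_{41}\gtrsim t^{1/p}\nu^{1/q-1/p},\quad
C_{43}\gtrsim\nu^{1/q-1/p},\quad C_{34}\gtrsim\nu^{1/p-1/q}.
\]

Next let $H(0)=0$ and $H(x_0)=1$. Then $|H_j|\ge1/2$ on $B$, so
$N_1\gtrsim\nu^{1/q}t^{1/p}$. Now $\bar H_j=0$ on $Q^j$, while $w+w_j\lesssim2^{jn}$ off
$Q^j$. So \eqref{upper} gives $N_3+N_4\lesssim\nu^{1/p}$. Therefore
\[
C_{13},\,C_{14}\gtrsim t^{1/p}\nu^{1/q-1/p},\qquad C_{23},\,C_{24}\gtrsim t^{1/p}.
\]
In each bound, choose the better of $\nu=1$ and $\nu\approx t$.
\end{proof}

\begin{Lemma}\label{ex2}
The lower bounds in Theorem \ref{main}{\rm(iii)} hold.
\end{Lemma}

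\begin{proof}
Take $k\approx\sqrt t$ and $d=\lfloor c_0\Lambda\rfloor$, where $c_0>0$ is small. With $T_d$
the Chebyshev polynomial, let
\[
\pi(s)=\frac{1-T_d(1-2s)}{2d^2s},\qquad\text{so that}\qquad
\pi(\sin^2\theta)=\Big(\frac{\sin d\theta}{d\sin\theta}\Big)^2 .
\]
This is a polynomial of degree $d-1$. It satisfies $0\le\pi(s)\le2/(1+d^2s)$ on $[0,1]$,
$\pi\gtrsim1$ on $[0,d^{-2}]$, and $|\pi(s)|\le(C(1+|s|))^d$ on $\R$. With
$\operatorname{sinc}s=s^{-1}\sin s$ and a small fixed $\epsilon_1>0$, define
\[
H(x)=\Psi(x)\prod_{i=1}^n\pi(x_i)^D
\operatorname{sinc}^{Dd}\Big(\frac{\epsilon_1x_i}{Dd}\Big).
\]
Then $H$ is a Schwartz function with spectrum in $B(0,\epsilon_0)$. We have $|H|\gtrsim1$
on $[0,d^{-2}]^n$ and $|H(x)|\lesssim(1+d^2|x|)^{-D}$ on $[0,1]^n$. Since
$|\operatorname{sinc}s|\le2/(1+|s|)$, we also have $|H(x)|\le d^{Cd}(1+|x|)^{-D}$ on $\R^n$.

For large $t$ we have $2^{1-k/2}\le d^{-2}$, so $B\subset x_{Q^j}+2^{-j}[0,d^{-2}]^n$ for
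$j\in J$. Integration over $B$, together with \eqref{lower}, gives
\[
N_1,\,N_4\gtrsim\nu^{1/q}t^{1/p},\qquad N_3\gtrsim(\nu t)^{1/p}.
\]
On the other hand, by \eqref{wj},
\[
w_j^{1/p}|H_j|\lesssim(td^{-2n})^{1/p}\beta_j^{d^2}+k^{1/p}d^{Cd}\beta_j^1 .
\]
If $c_0$ is small, then $kd^{Cpd}\le td^{-2n}$, and \eqref{upper} gives
$N_2\lesssim(\nu t)^{1/p}d^{-2n/p}$. Hence $C_{32}\gtrsim\Lambda^{2n/p}$ and
$C_{12},C_{42}\gtrsim\nu^{1/q-1/p}\Lambda^{2n/p}$. Again choose $\nu=1$ or $\nu\approx t$.
\end{proof}

The last example is a Riesz product.

\begin{Lemma}\label{ex3}
If $q<p$, then $C_{34}\gtrsim L^\sigma$. If $q>p$, then $C_{43}\gtrsim L^\sigma$.
\end{Lemma}

\begin{proof}
Let $\omega(s)=1+\frac12\cos2\pi s$ and $\nu=\lfloor\log_3t\rfloor$. For independent
variables $\theta_l$, uniform on $[0,1]$, put $X_0=1$ and
$X_l=\omega(\theta_1)\cdots\omega(\theta_l)$. Define
\[
I_q=\mathbb E\Big(\sum_{l=0}^{\nu-1}X_l^{q/p}\Big)^{p/q}.
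\]
If $a=p/q\ge2$ is an integer, expanding the power gives
\[
I_q\le a!\sum_{0\le l_1\le\dots\le l_a<\nu}\ \prod_{i=1}^{a-1}
\big(\mathbb E\,\omega^{1-i/a}\big)^{l_{i+1}-l_i}\lesssim\nu,
\]
because $\mathbb E\,\omega^s<1$ for $0<s<1$. Since $I_q$ decreases with $q$, we get
$I_q\lesssim\nu$ for all $q<p$. If $q>p$, define $\tilde q<p$ by $1/q+1/\tilde q=2/p$. Then
$\nu=\mathbb E\sum_lX_l\le(I_qI_{\tilde q})^{1/2}$, so $I_q\gtrsim\nu$.

We choose integers $0<k_1<j_1<k_2<\dots<k_\nu<j_\nu$ inductively, and put
\[
v_i(x)=\prod_{l\le i}\omega(2^{k_l}x_1),\qquad w=v_\nu .
\]
Then $[w]_{A_1}\le\sup w/\inf w\le3^\nu\le t$. Once $k_i$ is chosen, take a $1$-periodic
trigonometric polynomial $P_i$ in $x_1$ with $\frac12\le P_iv_i^{1/p}\le2$. Take $j_i$ so
large that $H_{j_i}=P_i\Psi$ has spectrum in $B(0,2^{j_i}\epsilon_0)$, and that $v_i$
varies by at most a factor $2$ on each cube of $\cD_{j_i}$.

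For a continuous function $G$ on the $\nu$-dimensional torus,
$\int_0^1G(2^{k_1}s,\dots,2^{k_\nu}s)\,ds$ tends to the mean of $G$ as
$\min_i(k_{i+1}-k_i)\to\infty$. This is clear for trigonometric polynomials and follows in
general by approximation. We may therefore take the gaps so large that
\[
\int_{[0,1]^n}\Big(\sum_{i=1}^\nu(w/v_i)^{q/p}\Big)^{p/q}\approx I_q .
\]
The Riesz product $w/v_i$ has mean $1$ on every cube of $\cD_{j_i}$, so
$w_{j_i}\approx v_i$. Also $|\bar H_{j_i}|\approx v_i^{-1/p}$ on $[0,1)^n$, and
$|\bar H_{j_i}(x)|\lesssim v_i(x)^{-1/p}(1+|x|)^{-D}$ everywhere. By periodicity,
$N_3\approx\nu^{1/q}$ and $N_4\approx I_q^{1/p}$. Since $\nu\approx L$, the lemma follows.
\end{proof}

For $q=p$, both lower bounds in part (ii) are contained in Lemma \ref{ex1}. Theorems
\ref{seq}, \ref{cross}, and \ref{avg}, with Lemmas \ref{ex1}, \ref{ex2}, and \ref{ex3},
now give Theorem \ref{main}.

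\end{document}
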